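# A short proof of global existence of weak solutions to the Nordström–Vlasov system, with conservation of energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Calogero–Rein theorem on global weak solutions of the Nordström–Vlasov system. It uses no averaging lemma and no existence theory for a nonlinear approximate system. The approximate solutions come from a time delay, so only linear equations are solved. The nonlinear term is handled by one Fourier cutoff and one integration by parts. Under the original hypotheses, the proof also shows that mass and energy are exactly conserved at every time.

## 1. Introduction

For $t\in\mathbb R$ and $x,p\in\mathbb R^3$, put
$$
\gamma=\sqrt{1+|p|^2},\qquad v=p/\gamma,\qquad S=\partial_t+v\cdot\nabla_x,\qquad \Box=\partial_t^2-\Delta_x .
$$
The Nordström–Vlasov system for $f(t,x,p)\ge0$ and $\phi(t,x)$ is
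$$
\Box\phi=-\mu,\qquad \mu=\int f\,\frac{dp}{\gamma},\tag{1}
$$
$$
Sf-F\cdot\nabla_pf=4f\,S\phi,\qquad F=(S\phi)\,p+\gamma^{-1}\nabla_x\phi .\tag{2}
$$
As in [CR], equation (2) is understood in distributions in its divergence form $Sf=\nabla_p\cdot(Ff)+f\,S\phi$.

Write $\partial\phi=(\partial_t\phi,\nabla_x\phi)$. The mass density, current, kinetic energy and field energy are
$$
\rho=e^{-\phi}\!\int f\,dp,\qquad j=e^{-\phi}\!\int vf\,dp,\qquad K=\iint\gamma f\,dp\,dx,\qquad W=\frac12\int|\partial\phi|^2dx .
$$
Let $L^1_{\rm kin}=L^1(\mathbb R^6,\gamma\,dx\,dp)$.

**Theorem.** *Let $s>3/2$ and*
$$
0\le f^{\rm in}\in L^1_{\rm kin}\cap L^\infty(\mathbb R^6),\qquad \phi_0\in H^s(\mathbb R^3),\qquad \phi_1\in H^{s-1}(\mathbb R^3).
$$
*Then there exist*
$$
0\le f\in L^\infty(\mathbb R;L^1_{\rm kin})\cap L^\infty_{\rm loc}(\mathbb R;L^\infty(\mathbb R^6)),\qquad \phi\in C(\mathbb R;H^1)\cap C^1(\mathbb R;L^2),
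$$
*with $\partial\phi\in L^\infty(\mathbb R;L^2)$ and $e^\phi\in H^1_{\rm loc}(\mathbb R\times\mathbb R^3)$, such that:*

1. *$(f,\phi)$ solves (1)–(2) in the sense of distributions.*
2. *The map $t\mapsto f(t)$ is weakly continuous into $L^2(\mathbb R^6)$, and $(f,\phi,\partial_t\phi)(0)=(f^{\rm in},\phi_0,\phi_1)$.*
3. *$\partial_t\rho+\nabla_x\cdot j=0$ in distributions, and for every $t\in\mathbb R$,*
$$
\int\rho(t)\,dx=\int\rho(0)\,dx,\qquad K(t)+W(t)=K(0)+W(0).
$$

### Previous results

Calogero and Rein [CR] proved this theorem under the same hypotheses, with three weaker conclusions:

- The energy is only bounded by its initial value. They note that its conservation is not known.
- The mass is conserved for almost every $t$.
- The pair $(\phi,\partial_t\phi)$ is weakly continuous in $H^1\times L^2$, and $\phi$ is strongly continuous in $L^2_{\rm loc}$.

Their proof streamlines the method of DiPerna and Lions [DL] for the Vlasov–Maxwell system. Rein's simplified Vlasov–Maxwell proof [R] follows the same plan. The plan has two substantial inputs. One is global solvability of a regularized nonlinear system, for whose details [CR] refers to [KRST]. The other is the $H^{1/4}$ velocity averaging lemma of [DL].

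Calogero [C] later proved global existence of classical solutions. These can serve as approximate solutions, but his theorem is much deeper than the present one, and the passage to the limit remains to be done. I know of no proof of the weak existence theorem simpler than that of [CR].

For related systems, energy conservation of weak solutions is proved in [SA] for Vlasov–Maxwell under additional regularity assumptions, and in the recent preprint [Wa] for Vlasov–Poisson.

### What is new

The proof below removes both inputs, and treats mass and energy together.

| Task | In [CR] | Here |
|---|---|---|
| Approximate solutions | Convergent iteration for a nonlinear regularized system | Linear equations, solved successively |
| Energy bound | Double mollification and an auxiliary field | Gronwall's inequality |
| Nonlinear term | Averaging lemma and fractional Sobolev compactness | One Fourier cutoff and one integration by parts |
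| Conservation laws | $L^{4/3}$–$L^4$ duality and a propagation estimate for mass; an inequality for energy | One identity, which gives both laws exactly |

The only outside results used are textbook facts: the linear wave equation, basic properties of Sobolev spaces including Rellich's theorem, and the theorems of Plancherel and Arzelà–Ascoli. To my knowledge, energy conservation for these data is also new.

Several ideas are borrowed.

- The upper bound for $\phi$ and the $L^2$ bound for $\mu$ come from [CR]. They are reproved below.
- Approximation by delay is Tonelli's device for differential equations. Compare the retarded mollification in [CKN].
- Section 5 uses the fact that particles are slower than light. This is the mechanism of Glassey and Strauss [GS] and of the nonresonant smoothing of Bouchut, Golse and Pallard [BGP]. We use it in the manner of Murat–Tartar compensated compactness [M], to identify the limit of a product.
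- The particle energy $e^\phi\gamma$, which we use as a cutoff variable, is the central quantity in [C].

## 2. Preliminaries

Until Section 7 we work with $t\ge0$. Let $T>0$ be arbitrary and put $Q=(0,T)\times\mathbb R^3$. Constants $C$ may depend on $T$, the data and fixed test functions, but never on the index $n$. Fix $\eta\in C_c^\infty(\mathbb R)$ with $0\le\eta\le1$ and $\eta=1$ on $[-2,2]$.

### The linear wave equation

We use two standard facts about the problem $\Box u=g$, $(u,\partial_tu)(0)=(u_0,u_1)$.

**Fact 1.** The solution is unique and is given by a bounded linear map
$$
H^1\times L^2\times L^2(Q)\ni(u_0,u_1,g)\longmapsto u\in C([0,T];H^1)\cap C^1([0,T];L^2).
$$
It satisfies
$$
\Big[\tfrac12\|\partial u\|_2^2\Big]_0^t=\int_0^t\!\!\int g\,\partial_tu .
$$
If $u_0,u_1,g$ are smooth with bounded support, so is $u$ on $[0,T]\times\mathbb R^3$.

**Fact 2.** For such smooth data, $g\le0$ implies
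$$
u(t,x)\le C_s(1+t)\big(\|u_0\|_{H^s}+\|u_1\|_{H^{s-1}}\big).
$$
Indeed, the retarded fundamental solution in three dimensions is nonnegative. So $u$ lies below the free wave $\cos(t|\nabla|)u_0+|\nabla|^{-1}\sin(t|\nabla|)u_1$, which is bounded by means of $H^s\subset L^\infty$.

### The source

For $f\ge0$ and $R>0$, splitting at $|p|=R$ gives
$$
\mu\le2\pi R^2\|f\|_\infty+R^{-2}\int\gamma f\,dp .
$$
Minimizing in $R$, squaring and integrating in $x$, we obtain
$$
\|\mu(t)\|_2^2\le8\pi\,\|f(t)\|_\infty\,K(t).\tag{3}
$$

### The Vlasov equation

From $(p\cdot\nabla_p)v=\gamma^{-3}p=-\nabla_p\gamma^{-1}$ and $v\cdot p=\gamma-\gamma^{-1}$ we get
$$
\nabla_p\cdot F=3S\phi,\qquad v\cdot F=\gamma\,S\phi-\gamma^{-1}\partial_t\phi .
$$
Define
$$
D=S-F\cdot\nabla_p,\qquad L\theta=D\theta+\theta\,S\phi,\qquad H=e^\phi\gamma .
$$
Then $L(e^{-\phi})=0$. Since $\nabla_p\gamma=v$, we also have $DH=e^\phi\gamma^{-1}\partial_t\phi$. The product and chain rules give
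$$
L(\theta z)=z\,L\theta+\theta\,Dz,\qquad L\big(e^{-\phi}\beta(H)\big)=\beta'(H)\,\gamma^{-1}\partial_t\phi .\tag{4}
$$
In particular, $L\gamma=\gamma^{-1}\partial_t\phi$.

The weak form of (2) is
$$
\Big[\iint f\theta\,dp\,dx\Big]_0^t=\int_0^t\!\!\iint f\,L\theta,\qquad 0\le t\le T,\tag{5}
$$
for $\theta\in C_c^\infty([0,T]\times\mathbb R^6)$. Smooth solutions of (2) satisfy it by integration by parts.

Suppose that (5) holds, $f$ is bounded and $\partial\phi\in L^2(Q)$. Then **(5) holds for every $\theta\in H^1((0,T)\times\mathbb R^6)$ with bounded support.** This follows by density, because both sides are continuous in the $H^1$ norm on functions supported in a fixed bounded set. For the left side, use the embedding of $H^1((0,T)\times\mathbb R^6)$ in $C([0,T];L^2)$. For the right side, use that the coefficients of $L$ are square integrable on bounded sets.

## 3. Approximation by delay

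By cutting off and mollifying, choose $C_c^\infty$ data such that:

- $(\phi_{0,n},\phi_{1,n})\to(\phi_0,\phi_1)$ in $H^s\times H^{s-1}$;
- $0\le f_n^{\rm in}\to f^{\rm in}$ in $L^2$, and $(f_n^{\rm in})$ is bounded in $L^1_{\rm kin}\cap L^\infty$.

Since $H^s\subset L^\infty$, there is a constant $A$ with $f_n^{\rm in}\le Ae^{4\phi_{0,n}}$ for all $n$.

A subscript $n$ on $\mu,F,L,K,W$ means that the object is formed from $(f_n,\phi_n)$. With the above data, we solve
$$
\Box\phi_n=-\nu_n,\qquad Sf_n-F_n\cdot\nabla_pf_n=4f_n\,S\phi_n,\tag{6}
$$
where the source is delayed:
$$
\nu_n(t)=\big(1-\eta(nt)\big)\,\mu_n(t-1/n).
$$
This is read as $0$ for $t\le2/n$.

**Existence.** Suppose that $f_n$ is known on $[0,k/n]$ and is smooth, nonnegative and compactly supported there. For $k=0$ it is just the initial datum. Then $\nu_n$ is known on $[0,(k+1)/n]$ and has the same properties. Fact 1 gives a smooth, compactly supported $\phi_n$ on that interval.

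Now $|F_n|$ is bounded by a multiple of $\gamma$. Hence the characteristic system $\dot x=v$, $\dot p=-F_n$ has a smooth flow on the whole interval. The second equation in (6) says that $e^{-4\phi_n}f_n$ is constant along this flow. This defines a smooth, nonnegative, compactly supported $f_n$ on $[0,(k+1)/n]$.

By uniqueness for the two linear problems, each step extends the previous one. So $(f_n,\phi_n)$ exists for all $t\ge0$.

**Bounds.** Since $\nu_n\ge0$, Fact 2 gives $\phi_n\le C$ on $[0,T]$. Hence
$$
0\le f_n\le Ae^{4\phi_n}\le C .\tag{7}
$$
Let $E_n=K_n+W_n$. As $f_n$ has compact support, we may take $\theta=\gamma$ in (5), which gives $K_n'=\int\mu_n\partial_t\phi_n\,dx$. Together with Fact 1, (3) and (7), this yields
$$
E_n'(t)=\int(\mu_n-\nu_n)\,\partial_t\phi_n\,dx\le C\max_{[0,t]}E_n .
$$
We integrate and apply Gronwall's inequality to $\max_{[0,t]}E_n$. Using (3) again, we get
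$$
K_n(t)+\|\partial\phi_n(t)\|_2+\|\mu_n(t)\|_2+\|\nu_n(t)\|_2\le C,\qquad 0\le t\le T.\tag{8}
$$

## 4. The limit

By (7) and (8), $f_n(t)$ is bounded in $L^1\cap L^\infty$, and hence in $L^2$, uniformly on $[0,T]$. By (5), for each $\theta\in C_c^\infty(\mathbb R^6)$ the functions $t\mapsto\iint f_n(t)\theta$ are uniformly Lipschitz on $[0,T]$.

Apply Arzelà–Ascoli diagonally, over $T\in\mathbb N$ and a countable $L^2$-dense set of such $\theta$. Along a subsequence,
$$
f_n(t)\rightharpoonup f(t)\quad\text{in }L^2(\mathbb R^6)\quad\text{for every }t\ge0,
$$
where $f$ is weakly continuous and $f(0)=f^{\rm in}$. By dominated convergence in $t$, also $f_n\rightharpoonup f$ in $L^2(Q\times\mathbb R^3)$. The bounds $0\le f(t)\le C$ and $K(t)\le C$ pass to the limit. So $\mu\in L^2(Q)$ by (3).

The momenta $|p|>R$ contribute at most $CR^{-2}$ to $\mu_n$ and to $\mu$ in $L^1(Q)$. The contributions of $|p|\le R$ converge weakly. Thus $\mu_n\to\mu$ in $\mathcal D'(Q)$, and hence weakly in $L^2(Q)$ by (8). For $\chi\in C_c^\infty(Q)$ and large $n$,
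$$
\int_Q\nu_n\chi=\int_Q\mu_n(t,x)\,\chi(t+1/n,x)\longrightarrow\int_Q\mu\chi .
$$
So $\nu_n\rightharpoonup\mu$ in $L^2(Q)$ as well.

**Define** $\phi$ to be the solution of $\Box\phi=-\mu$ with data $(\phi_0,\phi_1)$ given by Fact 1. Bounded linear maps preserve weak convergence. Therefore $\phi_n\rightharpoonup\phi$ in $H^1(Q)$, and $\phi_n(t)\rightharpoonup\phi(t)$ in $H^1(\mathbb R^3)$ for every $t$. By Rellich's theorem, both convergences are strong in $L^2$ on bounded sets.

Since $\phi_n\le C$, it follows that $\phi\le C$ and that $e^{4\phi_n(t)}\to e^{4\phi(t)}$ in $L^2_{\rm loc}$. Hence, for every $t\in[0,T]$,
$$
\phi(t)\le C,\qquad 0\le f(t)\le Ae^{4\phi(t)},\qquad K(t)\le C .\tag{9}
$$

## 5. The nonlinear term

Let $\partial_\alpha$ be any one of the four derivatives in $(t,x)$, and let $B_R=\{|p|<R\}$. The next lemma writes $\partial_\alpha u$ as a derivative along free particle paths, plus a remainder controlled by the wave operator.

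**Lemma.** *Let $R>0$, and let $u\in H^1(\mathbb R^4)$ with $\Box u\in L^2(\mathbb R^4)$. Then*
$$
\partial_\alpha u=a+Sz\quad\text{on }\mathbb R^4\times B_R,
$$
*where $a\in L^2(\mathbb R^4)$ and $z\in H^1(\mathbb R^4\times B_R)$ satisfy*
$$
\|a\|_2^2\le C_R\|u\|_2\|\Box u\|_2,\qquad \|z\|_2+\|\nabla_pz\|_2\le C_R\|u\|_2 .
$$

*Proof.* Put $c_0=\sup_{B_R}|v|<1$ and fix $c\in(c_0,1)$. Let $\zeta=(\tau,\xi)$ be the Fourier variable of $(t,x)$, and let $\Gamma=\{|\tau|\le c|\xi|\}$. Define
$$
\hat a=\mathbf 1_\Gamma\, i\zeta_\alpha\hat u,\qquad \hat z=\mathbf 1_{\Gamma^c}\,\frac{\zeta_\alpha}{\tau+v\cdot\xi}\,\hat u .
$$
Then $a+Sz=\partial_\alpha u$.

On $\Gamma$ we have $|\xi|^2-\tau^2\ge\frac12(1-c^2)|\zeta|^2$. Hence $|\hat a|^2\le C_R|\hat u|\,|\widehat{\Box u}|$.

Off $\Gamma$ we have $|\tau+v\cdot\xi|\ge(1-c_0/c)|\tau|\ge|\zeta|/C_R$. Since $\nabla_pv$ is bounded, this gives $|\hat z|+|\nabla_p\hat z|\le C_R|\hat u|$.

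Plancherel's theorem gives both estimates. It also gives $z\in H^1$, because $u\in H^1$. ∎

We now show that, for every $R$,
$$
f_n\,\partial_\alpha\phi_n\rightharpoonup f\,\partial_\alpha\phi\quad\text{in }L^2(Q\times B_R).\tag{10}
$$
The sequence is bounded in this space by (7) and (8), so it suffices to test it against $\theta\in C_c^\infty(Q\times B_R)$. We already know that $\int f_n\theta\,\partial_\alpha\phi\to\int f\theta\,\partial_\alpha\phi$. It remains to prove that
$$
I_n:=\int f_n\,\theta\,\partial_\alpha(\phi_n-\phi)\longrightarrow0,
$$
where the integrals are over $Q\times B_R$.

Choose $\chi\in C_c^\infty(Q)$ equal to $1$ near the $(t,x)$-projection of $\operatorname{supp}\theta$. Put $w_n=\phi_n-\phi$ and $u_n=\chi w_n$. By Section 4, $u_n\to0$ in $L^2(\mathbb R^4)$, while
$$
\Box u_n=\chi(\mu-\nu_n)+2\,\partial_t\chi\,\partial_tw_n-2\,\nabla_x\chi\cdot\nabla_xw_n+w_n\Box\chi
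$$
is bounded in $L^2(\mathbb R^4)$. The Lemma gives $\partial_\alpha u_n=a_n+Sz_n$, where $a_n$, $z_n$ and $\nabla_pz_n$ all tend to $0$ in $L^2$.

Test the Vlasov equation for $f_n$ with $\theta z_n$. By (5) and (4),
$$
0=\int f_n\big(z_nL_n\theta+\theta\,Sz_n-\theta F_n\cdot\nabla_pz_n\big).
$$
Therefore
$$
I_n=\int f_n\theta\,(a_n+Sz_n)=\int f_n\big(\theta a_n-z_nL_n\theta+\theta F_n\cdot\nabla_pz_n\big).
$$
By (7) and (8), the functions $f_n\theta$, $f_nL_n\theta$ and $f_n\theta F_n$ are bounded in $L^2$. So $I_n\to0$, which proves (10).

Finally, let $\theta\in C_c^\infty([0,T]\times\mathbb R^6)$. Then $L_n\theta=S\theta+b\cdot\partial\phi_n$, where $b$ is smooth, compactly supported and depends only on $\theta$. By (10) and Section 4, we can pass to the limit in (5) for every $t$. **Thus $(f,\phi)$ satisfies (5).**

## 6. Conservation of mass and energy

This section uses only the equations and the bounds (9). The approximations play no further role.

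**Integrability.** On the set $\{H\le R\}$ we have $|p|\le Re^{-\phi}$. Since $e^{-\phi}f\le Ae^{3\phi}$,
$$
\int_{\{H\le R\}}e^{-\phi}f\,dp\le\frac{4\pi}{3}AR^3 .\tag{11}
$$
Take $R=1/e$. The set $\{p:H\le1/e\}$ is empty unless $\phi\le-1$, and outside this set $e^{-\phi}\le3\gamma$. Hence
$$
\rho\le A\phi^2+3\int\gamma f\,dp .
$$
Since $e^{-\phi}H=\gamma$, it follows that
$$
\sup_{0\le t\le T}\iint e^{-\phi}f\,(1+H)\le C .\tag{12}
$$
Since $\mu$ and $\partial_t\phi$ lie in $L^2(Q)$, we also have
$$
\int_0^T\!\!\iint\gamma^{-1}f\,|\partial_t\phi|=\int_Q\mu\,|\partial_t\phi|<\infty .\tag{13}
$$

**One identity.** Let $\chi\in C_c^\infty([0,T]\times\mathbb R^3)$ and $\beta\in C_c^\infty(\mathbb R)$. We claim that
$$
\Big[\iint e^{-\phi}f\,\beta(H)\,\chi\Big]_0^t=\int_0^t\!\!\iint f\Big(e^{-\phi}\beta(H)\,S\chi+\chi\,\beta'(H)\,\gamma^{-1}\partial_t\phi\Big).\tag{14}
$$
To prove this, use in (5) the function
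$$
\theta_k=\chi\,\eta(\phi/k)\,e^{-\phi}\beta(H).
$$
It is obtained by substituting $y=\phi(t,x)$ into $\chi\,\eta(y/k)\,e^{-y}\beta(e^y\gamma)$, which is smooth and compactly supported in $(t,x,p,y)$. So $\theta_k$ lies in $H^1$, has bounded support, and obeys the chain rule. By (4),
$$
L\theta_k=\eta(\phi/k)\Big(e^{-\phi}\beta(H)\,S\chi+\chi\,\beta'(H)\,\gamma^{-1}\partial_t\phi\Big)+\frac1k\,\eta'(\phi/k)\,\chi\,e^{-\phi}\beta(H)\,S\phi .
$$
By (11), the last term contributes at most $C_\beta k^{-1}\int_Q|\chi|\,|\partial\phi|$ to (5). This tends to $0$ as $k\to\infty$. All other terms converge by dominated convergence, using (12) and (13). This proves (14).

**The two laws.** In (14), take first $\beta(H)=\eta(H/R)$ and then $\beta(H)=H\eta(H/R)$. In both cases $|\beta(H)|\le1+H$ and $|\beta'|\le C$, uniformly in $R\ge1$. By (12) and (13) we may let $R\to\infty$, and we obtain
$$
\Big[\int\rho\,\chi\Big]_0^t=\int_0^t\!\!\int\big(\rho\,\partial_t\chi+j\cdot\nabla_x\chi\big),\tag{15}
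$$
$$
\Big[\iint\gamma f\chi\Big]_0^t=\int_0^t\!\!\iint\gamma f\,S\chi+\int_0^t\!\!\int\chi\,\mu\,\partial_t\phi .\tag{16}
$$
Equation (15) is the continuity equation.

Now take $\chi=\eta(|x|/R)$, so that $|S\chi|\le C/R$, and let $R\to\infty$. By (12) and (13), for every $t\in[0,T]$,
$$
\int\rho(t)\,dx=\int\rho(0)\,dx,\qquad K(t)-K(0)=\int_0^t\!\!\int\mu\,\partial_t\phi .
$$
By Fact 1, the last integral equals $W(0)-W(t)$. Hence $K+W$ is constant.

## 7. End of the proof

Since $T$ was arbitrary, we have a solution on $[0,\infty)$. Apply the same construction to the data $(f^{\rm in}(x,-p),\phi_0,-\phi_1)$, and call the result $(\tilde f,\tilde\phi)$. For $t\le0$ set
$$
f(t,x,p)=\tilde f(-t,x,-p),\qquad \phi(t,x)=\tilde\phi(-t,x).
$$
This reflection preserves (1), (5), (15), the mass and the energy. The values of $f$, $\phi$ and $\partial_t\phi$ match at $t=0$, so the boundary terms at $t=0$ in the weak formulations cancel. Thus (1), (2) and the continuity equation hold in distributions on the whole time axis. Moreover, $f$ is weakly continuous into $L^2$, and $\phi\in C(\mathbb R;H^1)\cap C^1(\mathbb R;L^2)$.

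Conservation of energy gives $f\in L^\infty(\mathbb R;L^1_{\rm kin})$ and $\partial\phi\in L^\infty(\mathbb R;L^2)$. By (9), $f$ is bounded and $\phi$ is bounded above on bounded time intervals. The chain rule then gives $e^\phi\in H^1_{\rm loc}(\mathbb R\times\mathbb R^3)$. This proves the Theorem. ∎
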